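\documentclass[10pt]{amsart}
\usepackage{amsfonts,amstext,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand\tf{\mathfrak{tf}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PT{\mathbb{PT}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cK{\mathcal{K}}
\newcommand\cR{\mathcal{R}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\rs{{\restriction}}
\newcommand\dom{\operatorname{dom}}
\newcommand\non{\operatorname{non}}
\newcommand\cov{\operatorname{cov}}
\begin{document}
\begin{abstract}
Hart and van der Steeg proved that after an iteration of Sacks forcing the
ground model continuous functions on the Cantor set form a transitive
family. We show that this property is preserved at the limit stages of
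every countable support iteration of proper ${}^\omega\omega$-bounding
posets that add reals. For definable iterands that keep the old reals
non-meager it holds exactly when each iterand orders the degrees of its
reals linearly. For Lipschitz functions we obtain a criterion that needs no
assumption on category. We also show that a transitive family can be
smaller than every non-meager set of reals.
\end{abstract}
\title{Transitive families of continuous functions and iterated proper forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In \cite{HS} Hart and van der Steeg studied how few continuous self-maps of
the Cantor set $C$ suffice to connect any two of its points.

\begin{definition}
A family $\mathcal F$ of continuous functions from $C$ to $C$ is
\emph{transitive} if any two points $x,y$ satisfy $f(x)=y$ or $f(y)=x$ for
some $f\in\mathcal F$. The least size of such a family is denoted by $\tf$.
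\end{definition}

They observed that $\aleph_1\le\tf\le\mathfrak c\le\tf^+$. Their main
theorem says that the continuous functions coded in the ground model remain
transitive throughout a countable support iteration of Sacks forcing. In
particular $\tf<\mathfrak c$ is consistent.

The Sacks model is now known to allow much more regular functions. Geschke,
Kojman, Kubi\'s and Schipperus \cite{GKKS} obtained Lipschitz functions on
$C$, and Ciesielski and Pawlikowski \cite{CP}, extending work of Stepr\=ans
\cite{St}, obtained continuously differentiable functions on the real line.
Geschke, Goldstern and Kojman \cite{GGK} proved $\mathfrak d\le\tf$ and
designed an iteration after which $\aleph_1$ continuous functions suffice
but $\aleph_1$ Lipschitz functions do not. Abraham and Geschke \cite{AG}
made $\tf<\mathfrak c$ consistent with an arbitrarily large continuum. The
degrees of reals in iterations of perfect set forcing were analysed by
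Groszek \cite{Gro} and Kanovei \cite{Ka}.

These results concern particular forcing constructions. Here we ask for
which iterations the main theorem of \cite{HS} is true. We consider all
countable support iterations of proper ${}^\omega\omega$-bounding posets
that add reals; the bounding property is necessary for every iterand except
possibly the first (remark~\ref{rembound}).

We show that transitivity never fails for the first time at a limit stage,
either for continuous or for Lipschitz functions. This needs no
definability and no fusion structure. For definable iterands we then reduce
the question to the individual iterands. If they keep the old reals
non-meager, the ground model continuous functions are transitive if and only
if each iterand orders the degrees of its reals linearly. After an iteration
of limit length the ground model Lipschitz functions are transitive if and
only if the same is true of each single step and each step has the Sacks
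property.

We have not been able to remove the assumption on category from the
criterion for continuous functions (see remark~\ref{remopen}). We do treat
one classical poset that violates it, and so improve $\tf<\mathfrak c$ to
$\tf<\non(\cM)$. Here and below $\cM$ and $\cN$ are the ideals of meager
sets and null sets.

In section~2 we collect what we need about proper forcing, state the main
theorem and derive it from the results of section~3. In section~4 we
determine which cardinals of Cicho\'n's diagram are provably below~$\tf$.

\section{Notation and Preliminaries}
A real is an element of $C={}^\omega2$. Trees are nonempty and have no
terminal nodes, and subtrees of ${}^{<\omega}2$ are identified with reals.
We write $[T]$ for the set of branches of $T$ and $[s]$ for the set of reals
extending the finite sequence $s$. An \emph{antichain} is a set of pairwise
incomparable elements of ${}^{<\omega}2$.

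A function $f$ is \emph{Lipschitz} if $f(u)\rs n$ depends only on $u\rs n$,
for every $n$. Each set $[T]$ is a retract of $C$ by a Lipschitz map
definable from $T$. So a continuous or Lipschitz function on a closed set
extends to a function of the same kind on $C$, coded in the same model.

We fix a ground model $V$ of $ZFC$. We let $\cG$ and $\cL$ be the families of
continuous, respectively Lipschitz, self-maps of $C$ with code in~$V$. A
generic extension $W$ of $V$
\begin{itemize}
\item is \emph{bounding} over $V$ if each $c\in{}^\omega\omega\cap W$ is
everywhere dominated by a function in $V$;
\item has the \emph{meager cover property} over $V$ if each meager set of
$W$ is contained in a meager Borel set coded in $V$;
\item has the \emph{Sacks property} over $V$ if for each
$c\in{}^\omega\omega\cap W$ there is $\langle S_k:k\in\omega\rangle\in V$
with $|S_k|\le2^k$ and $c(k)\in S_k$ for all $k$.
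\end{itemize}
A poset has one of these properties if all its generic extensions do.

Stronger conditions are smaller, and iterands are taken to be separative.
For a countable support iteration
$\langle\PP_\alpha,\dot\QQ_\alpha:\alpha<\delta\rangle$ we write
$V_\alpha=V[G_\alpha]$. An assumption about $V_\alpha$ or $\QQ_\alpha$ is
understood to be forced by every condition. We use the following standard
facts; see \cite[Section 6.3]{BJ} and \cite[Chapter VI]{Sh} for the first
two and \cite{A} for the others.
\begin{enumerate}
\item[(F1)] The Sacks property implies the meager cover property. The latter
holds if and only if $W$ is bounding over $V$ and $V\cap C$ is non-meager
in~$W$.
\item[(F2)] A countable support iteration of proper posets is proper, and if
all iterands have one of the three properties above then so does the
iteration.
\item[(F3)] In such an iteration every countable subset of $V$ in $V_\alpha$
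is contained in a countable set of $V$, and no real first appears at a limit
stage of uncountable cofinality. If $\delta$ is a limit, $r\in\PP_\delta$,
and $r\rs\alpha\in G_\alpha$ for all $\alpha<\delta$, then $r\in G_\delta$.
\item[(F4)] Let $N$ be a countable elementary submodel of a large
$H(\theta)$ containing such an iteration, and let $\alpha<\beta$ be in $N$.
If $q$ is $(N,\PP_\alpha)$-generic and forces $\dot r\in N\cap\PP_\beta$ and
$\dot r\rs\alpha\in\dot G_\alpha$, then some $(N,\PP_\beta)$-generic $q'$
with $q'\rs\alpha=q$ forces $\dot r\in\dot G_\beta$.
\end{enumerate}

\begin{definition}
Let $\QQ$ be a poset in a model $W$. We call $\QQ$ \emph{linear} if any two
reals $x,y$ of a $\QQ$-extension satisfy $x\in W[y]$ or $y\in W[x]$. We call
$\QQ$ \emph{tame} if for every name $\dot x$ for a real there are densely
many $q$ such that
\[
\{K\subseteq C: K\text{ is compact and some }r\le q\text{ forces }\dot x\in K\}
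\]
is an analytic subset of the space of compact sets.
\end{definition}

Tameness is the only form of definability that we need. It holds if $\QQ$ is
an analytic family of trees, ordered by inclusion, closed under passing to
the nodes comparable with a given node, and with continuous reading of
names. Indeed, if $q$ forces $\dot x$ to be the image of the generic branch
under a continuous map $\varphi$, then $r\le q$ forces $\dot x\in K$ if and
only if $\varphi$ maps $[r]$ into $K$, and this is a Borel relation.

Tameness also holds for the poset $P_I$ of Borel sets outside a
$\sigma$-ideal $I$, provided $P_I$ is proper and $I$ is
$\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$ (see \cite{Z}). In that case
$\varphi$ can be taken Borel, and the requirement on $K$ is
$q\cap\varphi^{-1}[K]\notin I$.

The next two lemmas are folklore.

\begin{lemma}\label{borel}
Let $W$ be bounding over $V$ and let $x,y\in W$ be reals. If $y$ is the
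value at $x$ of a partial Borel function coded in $V$, then $y=f(x)$ for
some $f\in\cG$.
\end{lemma}
\begin{proof}
The graph of the function is the projection of a closed set
$F\subseteq C^2\times{}^\omega\omega$ coded in $V$. Take $w\in W$ with
$(x,y,w)\in F$, and $h\in V$ with $w\le h$. The projection of
$F\cap(C^2\times\{w':w'\le h\})$ is a compact subset of the graph that
contains $(x,y)$. It is the graph of a continuous function on a closed set,
coded in~$V$.
\end{proof}

\begin{lemma}\label{degree}
Let $x,y$ be reals in an extension $W[G]$ by a proper bounding poset. If
$y\in W[x]$ then $y=g(x)$ for a continuous $g$ coded in $W$.
\end{lemma}
\begin{proof}
Let $B$ be the complete subalgebra generated by the Boolean values of the
digits of $\dot x$. Then $W[x]=W[G\cap B]$, so $y$ has a $B$-name. By
properness $G$ is generic over a countable elementary submodel $N\in W$
containing these objects. The elements of $B$ are obtained from the
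generators by transfinitely many complements and suprema, and for
$X\subseteq B$ in $N$ we have $\sup X\in G$ if and only if
$X\cap N\cap G\ne\emptyset$. So in $W$ we can recursively assign to each
$b\in B\cap N$ a Borel set that contains $x$ exactly when $b\in G$. Thus $y$
is a Borel function of $x$, and lemma~\ref{borel} applies over $W$.
\end{proof}

\begin{lemma}\label{step}
Let $W$ be bounding over $V$, and let $W'$ be an extension of $W$ by a
proper, bounding, linear poset. Suppose that $\cG$ is transitive in $W$, and
that for all reals $x\in W'\setminus W$ and $z\in W$ some $f\in\cG$ maps $x$
to $z$. Then $\cG$ is transitive in $W'$.
\end{lemma}
\begin{proof}
Let $x,y\in W'$ be reals, not both in $W$. We may assume $y\in W[x]$, and
then $x\notin W$. By lemma~\ref{degree}, $y=g(x)$ for a continuous $g$ with
a code $z\in W$. Take $f\in\cG$ with $f(x)=z$. The map that sends $u$ to the
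value at $u$ of the function coded by $f(u)$ is a partial Borel function
coded in $V$, and it sends $x$ to $y$. Apply lemma~\ref{borel}.
\end{proof}

We can now state the main theorem. Its proof refers forward to
section~\ref{secproof}.

\begin{theorem}[Main Theorem]\label{main}
Let $\langle\PP_\alpha,\dot\QQ_\alpha:\alpha<\delta\rangle$ be a countable
support iteration of proper bounding posets, each of which adds a real.
\begin{enumerate}
\item If $\cG$ is transitive in $V_{\alpha+1}$ for every $\alpha<\delta$,
then it is transitive in $V_\delta$. The same holds for $\cL$.
\item Suppose that every $\QQ_\alpha$ is tame and keeps $V_\alpha\cap C$
non-meager. Then $\cG$ is transitive in $V_\delta$ if and only if every
$\QQ_\alpha$ is linear.
\item Suppose that every $\QQ_\alpha$ is tame and $\delta$ is a limit. Then
$\cL$ is transitive in $V_\delta$ if and only if, for every $\alpha<\delta$,
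the poset $\QQ_\alpha$ has the Sacks property and the Lipschitz functions
coded in $V_\alpha$ are transitive in $V_{\alpha+1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By (F3) we may assume that $\delta$ is a limit of countable cofinality,
and we need only consider pairs $x,y$ with
$x\notin\bigcup_{\alpha<\delta}V_\alpha$.

For $\cG$, lemma~\ref{necessary}(a) shows that every $V_\alpha$ with
$\alpha<\delta$ has the antichain property of definition~\ref{defanti}.
Theorem~\ref{limit}(a) then gives $f\in\cG$ with $f(x)=y$.

For $\cL$, lemma~\ref{necessary}(b) shows that every such $V_\alpha$ has the
Sacks property over $V$. Apply theorem~\ref{limit}(b) to the real
$\langle x(0),y(0),x(1),y(1),\dots\rangle$. It lies in a closed set coded in
$V$ whose distinct points first differ either always at an even position or
always at an odd position. Read as a subset of $C^2$, this set is in the
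first case the graph of a Lipschitz function sending $x$ to $y$, and in the
second case the reflected graph of a Lipschitz function sending $y$ to $x$.

(2) Linearity is clearly necessary. Conversely we prove by induction that
$\cG$ is transitive in every $V_\alpha$. Part (1) takes care of limits. By
(F1) and (F2), $V_\alpha$ has the meager cover property over $V$, and
$\QQ_\alpha$ has it over $V_\alpha$. So theorem~\ref{succ}, a density
argument and lemma~\ref{step} give the successor step.

(3) Suppose $\cL$ is transitive in $V_\delta$. Then the larger family of
Lipschitz functions coded in $V_\alpha$ is transitive in $V_{\alpha+1}$.
Lemma~\ref{necessary}(b), applied to $V_{\alpha+1}\subseteq V_{\alpha+2}$,
shows that $V_{\alpha+1}$ has the Sacks property over $V$, and hence over
$V_\alpha$.

For the converse we again use induction, with part (1) at limits. By (F2)
every $V_\alpha$ has the Sacks property over $V$. Let $x,y\in V_{\alpha+1}$
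be reals, not both in $V_\alpha$. We may assume $y=g(x)$ for a Lipschitz $g$
coded in $V_\alpha$, and then $x\notin V_\alpha$. By lemma~\ref{fast} some
function in $V$ sends $x\rs n$, for every $n$, to the self-map of ${}^n2$
induced by $g$. So there is $\psi:{}^{<\omega}2\to2$ in $V$ with
$y(n)=\psi(x\rs(n+1))$ for all $n$. This formula defines a member of $\cL$.
\end{proof}

Part (2) contains the theorem of \cite{HS}, since Sacks forcing is $P_I$ for
the ideal of countable sets and so falls under the following corollary.

\begin{corollary}
The family $\cG$ is transitive after every countable support iteration in
which each iterand is either Silver forcing or a bounding poset $P_I$, where
$I$ is a $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$ $\sigma$-ideal that is
generated by closed sets and contains all singletons.
\end{corollary}
\begin{proof}
All these posets are tame and add a real. Silver forcing is proper, has the
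Sacks property and adds a minimal real \cite{Gri}. If $I$ is generated by
closed sets then $P_I$ is proper and keeps the old reals non-meager
\cite[Section 4.1]{Z}. By \cite{SZ} each new real of its extension is either
a Cohen real or has the same degree as the generic real. A bounding poset
adds no Cohen reals, so $P_I$ is linear.
\end{proof}

\begin{remark}\label{rembound}
The idea behind the inequality $\mathfrak d\le\tf$ in \cite{GGK} shows that
little is lost by considering only bounding posets. Suppose that $\cG$ is
transitive in $V_{\alpha+1}$ and that $x\in V_\alpha\setminus V$ is a real.
Every real $y\in V_{\alpha+1}\setminus V_\alpha$ lies in $f^{-1}(x)$ for
some $f\in\cG$. This compact set is coded in $V_\alpha$ and contains no
eventually zero sequence. So the position of the $n$-th digit $1$ of $y$ is
bounded by a function in $V_\alpha$, and it follows that $\QQ_\alpha$ is
bounding.
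\end{remark}

\section{Ground model functions map new reals onto old ones}
\label{secproof}
We begin with successor stages. For Sacks reals, statements of the following
kind go back to Miller \cite{M} and are proved by fusion. We use instead a
variant of almost disjoint coding, and find the coding parameter in $V$ by a
category argument. The descriptive set theory involved can be found
in~\cite{Ke}.

\begin{theorem}\label{succ}
Let $W$ have the meager cover property over $V$. In $W$ let $\QQ$ be a tame
poset with the meager cover property, and let $q$ force that $\dot x$ is a
real not in $W$. Then there is $f\in\cG$ such that for every real $z\in W$
some $r\le q$ forces $f(\dot x)=z$.
\end{theorem}
\begin{proof}
We work in $W$. After strengthening $q$, the family $\cK$ of compact sets
$K$ such that some $r\le q$ forces $\dot x\in K$ is analytic. Write
$\cK=\{K_w:w\in{}^\omega\omega\}$ with $w\mapsto K_w$ continuous.

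\smallskip\noindent\textbf{Step 1.}
\emph{There is a sequence $\langle m_j:j\in\omega\rangle\in V$ of positive
integers such that for every $s\in\Omega=\prod_j{}^{m_j}2$ some member of
$\cK$ is disjoint from $\bigcup_j[s_j]$.}

Call a family of compact sets \emph{large} if no countable set meets all its
members. If a countable union of families is large then so is one of them.
The family $\cK$ is large: given reals $e_k$ ($k\in\omega$), the bounding
property yields $r\le q$ and $h\in{}^\omega\omega$ such that $r$ forces
$\dot x\notin\bigcup_k[e_k\rs h(k)]$.

Call $\sigma\in{}^{<\omega}\omega$ large if $\{K_w:w\supseteq\sigma\}$ is
large. For such a $\sigma$ and any $e\in C$, the family
$\{K_w:w\supseteq\sigma,\ e\notin K_w\}$ is still large. By continuity its
index set is a union of countably many basic open sets, on each of which all
$K_w$ miss one fixed neighbourhood of $e$. So there are a large
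$\tau\supsetneq\sigma$ and a neighbourhood of $e$ that misses $K_w$ for all
$w\supseteq\tau$. As $C$ is compact, there are a number $n(\sigma)$ and a
finite set $F(\sigma)$ of large proper extensions of $\sigma$ with this
property: whenever $t\in{}^{<\omega}2$ has length at least $n(\sigma)$, some
$\tau\in F(\sigma)$ satisfies $K_w\cap[t]=\emptyset$ for all
$w\supseteq\tau$.

Put $F_0=\{\emptyset\}$ and $F_{j+1}=\bigcup_{\sigma\in F_j}F(\sigma)$. These
sets are finite and $W$ is bounding over $V$, so we can choose
$\langle m_j\rangle_j\in V$ with $m_j>n(\sigma)$ for all $\sigma\in F_j$.
Given $s\in\Omega$, start with $\sigma_0=\emptyset$ and choose
$\sigma_{j+1}\in F(\sigma_j)$ as above for $t=s_j$. Then $K_w$ with
$w=\bigcup_j\sigma_j$ is as required.

\smallskip
Enumerate ${}^{<\omega}2$ in $V$ without repetitions as
$\langle t_j\rangle_j$, and put $J_y=\{j:t_j\subseteq y\}$ for $y\in C$. For
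$s\in\Omega$ and $h\in{}^\omega\omega$ let $K(s,y,h)$ be the set of all
$u\in C$ such that
\begin{itemize}
\item $s_j\not\subseteq u$ for all $j\notin J_y$, and
\item for every $n$ there is $j\le h(n)$ with $|t_j|\ge n$ and
$s_j\subseteq u$.
\end{itemize}
The relation $u\in K(s,y,h)$ is closed, it persists when $h$ is increased,
and it implies
\begin{equation}\label{eqdecode}
y=\bigcup\{t_j:s_j\subseteq u\}.
\end{equation}
The map $(s,y,h)\mapsto K(s,y,h)$ is Borel. So
$E=\{(s,y):\exists h\ K(s,y,h)\in\cK\}$ is analytic, and $E$ and all its
sections have the Baire property.

\smallskip\noindent\textbf{Step 2.}
\emph{For every $y$ the set $\{s:(s,y)\in E\}$ is comeager in $\Omega$.}

Write $\Omega=\Omega_0\times\Omega_1$, where $\Omega_1$ carries the
coordinates in $J_y$, and fix $s^0\in\Omega_0$. By step~1 some $r\le q$
forces $s^0_j\not\subseteq\dot x$ for all $j\notin J_y$. In the extension,
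the set of $s^1\in\Omega_1$ with $s^1_j\subseteq x$ for infinitely many
$j\in J_y$ is a dense $G_\delta$. By the meager cover property of $\QQ$,
some $r'\le r$ forces it to include a fixed comeager Borel set $X$ coded in
$W$. For $s^1\in X\cap W$ the condition $r'$ forces that
$\dot x\in K((s^0,s^1),y,h)$ for some $h$. Since $\QQ$ is bounding, an
extension of $r'$ forces this for a fixed $h\in W$. So every
$s^0$-section of our set is comeager, and the Kuratowski--Ulam theorem
finishes the step.

\smallskip\noindent\textbf{Step 3.}
By step~2 and the Kuratowski--Ulam theorem, $Y_s=\{y:(s,y)\in E\}$ is
comeager for comeager many $s$. As $V\cap\Omega$ is non-meager we can fix
such an $s$ in $V$. The Jankov--von Neumann theorem gives a Baire measurable
map $y\mapsto h_y$ on $Y_s$ with $K(s,y,h_y)\in\cK$. This map is continuous
on a comeager set. That set includes a dense $G_\delta$ coded in $V$, and
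hence a nonempty perfect set $P$ coded in $V$. By compactness, and because
$W$ is bounding over $V$, there is $h\in V$ with $h_y\le h$ for all
$y\in P$. Thus $K(s,y,h)\in\cK$ for all $y\in P$.

The set $\{(u,y):y\in P,\ u\in K(s,y,h)\}$ is compact and coded in $V$. By
\eqref{eqdecode} it is the graph of a function, which is therefore
continuous. Compose this function with a homeomorphism $e:P\to C$ coded in
$V$, and extend the result to $f\in\cG$. For any real $z\in W$ some
$r\le q$ forces $\dot x\in K(s,e^{-1}(z),h)$, and so $f(\dot x)=z$.
\end{proof}

\begin{remark}
Tameness cannot be omitted. Let $s_0,s_1$ be Sacks reals added side by side,
let $W=V[s_0]$, and let $\QQ$ be the Sacks poset of $V$. The model
$V[s_0,s_1]$ has the Sacks property over $V$ (see \cite{B}), so the other
hypotheses hold, but $s_0\notin V[s_1]$.
\end{remark}

Because $f$ does not depend on $z$, the Sacks property lets us speed up the
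coding as much as we like.

\begin{lemma}\label{fast}
Let $W$ have the Sacks property over $V$, and let $x\notin W$ be a real in
an extension of $W$ by a tame poset with the meager cover property. For
every $c\in{}^\omega\omega\cap W$ there is $\psi\in V$ with
$\psi(x\rs n)=c(n)$ for all $n$.
\end{lemma}
\begin{proof}
Let $q$ force $\dot x\notin W$ and take $f$ from theorem~\ref{succ}. Divide
$\omega$ into consecutive blocks $B_k$ with $|B_k|=k$. In $V$ choose
$0=n_0<n_1<\cdots$ such that $u\rs n_k$ determines $f(u)\rs B_k$. By the
Sacks property there is a sequence of functions $\langle d_k\rangle_k\in V$,
with $d_k$ defined on ${}^{B_k}2$, such that $c\rs[n_k,n_{k+1})$ is in the
range of $d_k$. Choose a real $z\in W$ with
$d_k(z\rs B_k)=c\rs[n_k,n_{k+1})$ for all $k$, and $r\le q$ forcing
$f(\dot x)=z$. Then $r$ forces that for $n_k\le n<n_{k+1}$ the value $c(n)$
is obtained from $\dot x\rs n$ by means of $f$ and $d_k$. The lemma follows
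by density.
\end{proof}

We turn to limit stages. The intermediate models may now make $V\cap C$
meager, and we will rely on the following weaker property.

\begin{definition}\label{defanti}
The model $W$ has the \emph{antichain property} if for every perfect tree
$T\in W$ there is an antichain $A\in V$ such that $A\cap T$ is infinite.
\end{definition}

\begin{lemma}\label{self}
Let $W$ be bounding over $V$ and let $T\in W$ be a perfect tree. Suppose
that in some extension of $W$ there are $x\in[T]\setminus W$ and $f\in\cG$
with $f(x)=T$. Then $A\cap T$ is infinite for some antichain $A\in V$.
\end{lemma}
\begin{proof}
The compact set $K=[T]\cap f^{-1}(T)$ is coded in $W$ and contains $x$, so
it is infinite. Let $b$ be the leftmost branch of the tree
$\{s:K\cap[s]\text{ is infinite}\}$. Then $b\in W$ is an accumulation point
of $K$, and $b$ is obtained from $T$ by a Borel function with parameter $f$.
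By lemma~\ref{borel} there is $g\in\cG$ with $g(T)=b$.

The open set $O=\{u:g(f(u))\ne u\}$ is coded in $V$. Since $g\circ f$ has
constant value $b$ on $K$, we have $K\cap O=K\setminus\{b\}$, which is not
closed. Let $A$ consist of the minimal $s$ with $[s]\subseteq O$. If
$A\cap T$ were finite then $K\cap O$ would be closed.
\end{proof}

Note that if an extension of $W$ has a new real, then every perfect tree of
$W$ has a new branch in it.

\begin{lemma}\label{necessary}
Let $W$ be bounding over $V$ and let $W'$ be an extension of $W$ with a new
real.
\begin{enumerate}
\item[(a)] If $\cG$ is transitive in $W'$ then $W$ has the antichain
property.
\item[(b)] If $\cL$ is transitive in $W'$ then $W$ has the Sacks property
over $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
No member of $\cG$ maps a real of $W$ to a real outside $W$. So a transitive
subfamily of $\cG$ maps every real of $W'\setminus W$ to every real of $W$,
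and (a) follows from lemma~\ref{self}.

The argument for (b) is modelled on Geschke's lower bound for the
homogeneity number in \cite{G}. Let $c\in{}^\omega\omega\cap W$. As $c$ is
bounded by a function in $V$, there are $n_0<n_1<\cdots$ in $V$ and a real
$y\in W$ such that a function in $V$ recovers $c(k)$ from $y\rs n_k$. Take
$x\in W'\setminus W$ that vanishes outside $\{n_k:k\in\omega\}$, and
$f\in\cL$ with $f(x)=y$. There are $2^k$ candidates for $x\rs n_k$, and they
give a list in $V$ of at most $2^k$ candidates for $c(k)$.
\end{proof}

\begin{corollary}\label{coveranti}
If $W$ has the meager cover property over $V$ then it has the antichain
property.
\end{corollary}
\begin{proof}
Apply theorem~\ref{succ} to Sacks forcing over $W$, and then
lemma~\ref{self}.
\end{proof}

A \emph{reader} is a function $\rho$ from an antichain to $\omega$. It is
\emph{full} on a tree $T$ if it maps $T\cap\dom(\rho)$ onto $\omega$. The
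next lemma makes a single reader out of countably many antichains, without
being told which of them is the useful one.

\begin{lemma}\label{merge}
To every sequence $\vec A=\langle A_k\rangle_k$ of antichains and every
$h\in{}^\omega\omega$ with $h(a)>a$ for all $a$ one can assign, by an
absolute definition, a reader $R(\vec A,h)$ with the following property. If
$T$ is a tree and $A_k\cap T$ is infinite for some $k$, then there is $h_0$
such that $R(\vec A,h)$ is full on $T$ for all $h\ge h_0$.
\end{lemma}
\begin{proof}
Fix a recursive bijection $j\mapsto(k_j,l_j)$ from $\omega$ onto
$\omega\times\omega$ with $k_j\le j$. Put $a_0=0$, $a_{j+1}=h(a_j)$ and
\[
Z_j=\bigcup\{[s]:s\in A_{k_j},\ a_{j+1}<|s|\le a_{j+2}\}.
\]
Let $R(\vec A,h)$ send $s$ to $l_j$ if $|s|=a_{j+2}$ and
$[s]\subseteq Z_j\setminus\bigcup_{i<j}Z_i$. Its domain is an antichain.

Suppose $A_k\cap T$ is infinite. By K\"onig's lemma there is $b\in[T]$ each
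of whose initial segments has infinitely many extensions in $A_k\cap T$.
Choose $h_0(a)>a$ so large that
\begin{enumerate}
\item[(i)] every initial segment of $b$ in $A_0\cup\dots\cup A_a$ has length
at most $h_0(a)$;
\item[(ii)] some $s\in A_k\cap T$ extends $b\rs a$ and satisfies
$a<|s|\le h_0(a)$.
\end{enumerate}
Let $h\ge h_0$. Since $k_j\le j\le a_j$, condition (i) gives $b\notin Z_j$
for all $j$.

Given $l$, take $j$ with $(k_j,l_j)=(k,l)$. Apply (ii) with $a=a_{j+1}$, and
extend the resulting node to $s'\in T$ of length $a_{j+2}$. Then
$[s']\subseteq Z_j$. For $i<j$, membership in $Z_i$ depends only on the
first $a_{j+1}$ digits, and there $s'$ agrees with $b$. So $[s']$ misses
$Z_i$, and the reader sends $s'$ to $l$.
\end{proof}

For $i\in\{0,1\}$ we call a set of reals, or an antichain,
\emph{$i$-homogeneous} if any two distinct members first differ at a
position congruent to $i$ modulo~$2$. The connection between such sets and
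Lipschitz functions comes from \cite{GKKS}.

\begin{lemma}\label{homreader}
Let $W$ have the Sacks property over $V$ and let $T\in W$ be a perfect tree
such that $[T]$ is $i$-homogeneous. Then some reader in $V$ with
$i$-homogeneous domain is full on $T$.
\end{lemma}
\begin{proof}
Take $x\in[T]\setminus W$ in a Sacks extension of $W$. By lemma~\ref{fast} a
function in $V$ sends $x\rs n$ to $T\cap{}^{n+1}2$ for every $n$. If
$n\not\equiv i$ then $x\rs n$ has only one immediate successor in $T$. So
for some $\psi\in V$ the real $x$ lies in the closed $i$-homogeneous set
\[
H=\{u:u(n)=\psi(u\rs n)\text{ for all }n\not\equiv i\}.
\]
The set $[T]\cap H$ is coded in $W$ and contains $x$, so it includes $[T']$
for a perfect tree $T'\in W$. By corollary~\ref{coveranti} there is an
antichain $A\in V$ with $A\cap T'$ infinite. After discarding those $s$ for
which $[s]$ misses $H$, the antichain $A$ is $i$-homogeneous. As $W$ is
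bounding, $V$ contains a partition of $\omega$ into finite intervals $I_l$
each of which contains the length of a member of $A\cap T'$. Send $s\in A$
to the $l$ with $|s|\in I_l$.
\end{proof}

Readers will be chained together as follows. Fix a recursive
$\pi:\omega\to\omega$ that takes every value infinitely often, and let $\cR$
be a set of readers. An \emph{$\cR$-decoder} $D$ consists of a reader
$\rho_0\in\cR$ and a sequence $\langle(S_m,\varepsilon_m):m\in\omega\rangle$
with $S_m\in{}^\omega\cR$ and $\varepsilon_m\in\{0,1\}$. It acts on a real
$u$ in steps. At step $n$ it has a reader $\rho_n$, finds the initial
segment $s$ of $u$ in $\dom(\rho_n)$, and puts
\[
l=\rho_n(s),\qquad D(u)(n)=\varepsilon_{\pi(l)},\qquad
\rho_{n+1}=S_{\pi(l)}(l).
\]
If at some step there is no such $s$ then $D(u)$ is undefined. Thus $D$ is a
partial Borel function. The number $l$ names a list of readers and also
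selects an entry of that list. This matters because the reader that is
needed next will depend on $l$, whereas the list can be chosen before $l$.

Now let $\PP_\delta$ be a countable support iteration of proper bounding
posets, and let $0=\alpha_0<\alpha_1<\cdots$ be cofinal in $\delta$. Let $p$
force that $\dot x$ is a real outside $\bigcup_{\alpha<\delta}V_\alpha$. In
$V_{\alpha_n}$ consider the quotient
\[
\PP^n=\{r\in\PP_\delta:r\rs\alpha_n\in G_{\alpha_n}\}.
\]
The model $V_\delta$ is a $\PP^n$-generic extension of $V_{\alpha_n}$, and a
set in $V$ that is dense below $r\in\PP^n$ has an element in $\PP^n$ below
$r$. For $r\le p$ in $\PP^n$ put
\[
T_n(r)=\{s\in{}^{<\omega}2:\text{some }r'\le r\text{ in }\PP^n
\text{ satisfies }r'\Vdash_{\PP_\delta}s\subseteq\dot x\}.
\]
This is a tree in $V_{\alpha_n}$, and it is perfect because no extension of
$r$ forces $\dot x\in V_{\alpha_n}$.

Call $r'$ a \emph{$k$-refinement} of $r$ if $r'\le r$ and the two agree on
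$[\alpha_k,\delta)$. Then $r'\rs\alpha_k$ forces $T_k(r')=T_k(r)$, because a
witness for $s\in T_k(r)$ can be strengthened below $\alpha_k$ within
$G_{\alpha_k}$. If $r\in\PP^n$ and a set in $V$ is dense in
$\PP_{\alpha_{n+1}}$ below $r\rs\alpha_{n+1}$, then $r$ has an
$(n+1)$-refinement $r'\in\PP^n$ with $r'\rs\alpha_{n+1}$ in that set.

Given a set $\cR\in V$ of readers, call a pair $(r,\rho)$ \emph{$n$-good} if
$r\le p$, $\rho\in\cR$, and $r\rs\alpha_n$ forces that $\rho$ is full on
$T_n(r)$. This notion is defined in $V$.

\begin{lemma}\label{chain}
Suppose that
\begin{enumerate}
\item[(i)] for every $r\le p$ there is $\rho$ such that $(r,\rho)$ is
$0$-good;
\item[(ii)] for every $n$ the following holds in $V_{\alpha_n}$: for each
sequence $\langle r^l:l\in\omega\rangle$ of extensions of $p$ in $\PP^n$
there is $S\in{}^\omega\cR\cap V$ such that for every $m$ there are
$l\in\pi^{-1}(m)$ and $r'\le r^l$ in $\PP^n$ for which $(r',S(l))$ is
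$(n+1)$-good.
\end{enumerate}
Then for every name $\dot y$ for a real there are an $\cR$-decoder $D\in V$
and an extension of $p$ that forces $D(\dot x)=\dot y$.
\end{lemma}
\begin{proof}
Choose a $0$-good pair $(r_0,\rho_0)$ such that $r_0$ decides $\dot y(0)$.
Let $N$ be a countable elementary submodel of a large $H(\theta)$ containing
all objects mentioned so far. Let $D$ consist of $\rho_0$ and an enumeration
$\langle(S_m,\varepsilon_m)\rangle_m\in V$ of
$(N\cap{}^\omega\cR)\times\{0,1\}$.

We construct $(N,\PP_{\alpha_n})$-generic conditions $q_n$, with
$q_{n+1}\rs\alpha_n=q_n$, and $\PP_{\alpha_n}$-names $\dot r_n,\dot\rho_n$
such that $q_n$ forces the following.
\begin{enumerate}
\item[(a)] The pair $(\dot r_n,\dot\rho_n)$ is $n$-good and lies in $N$, and
$\dot r_n$ belongs to $\PP^n$ and decides $\dot y(n)$.
\item[(b)] If $n>0$ then $\dot r_n\le\dot r_{n-1}$, and $\dot r_n$ forces
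that a step of $D$ on $\dot x$ with the reader $\dot\rho_{n-1}$ has output
$\dot y(n-1)$ and next reader $\dot\rho_n$.
\end{enumerate}
For $n=0$ take the trivial condition. Suppose stage $n$ is complete, and
work in $V_{\alpha_n}$ with $q_n\in G_{\alpha_n}$. Then $N[G_{\alpha_n}]$ is
elementary in $H(\theta)[G_{\alpha_n}]$, and every element of $V$ that it
contains is in $N$.

Since $\rho_n$ is full on $T_n(r_n)$, for every $l$ there is $r^l\le r_n$ in
$\PP^n$ that decides $\dot y(n+1)$ and forces $s\subseteq\dot x$ for some
$s$ with $\rho_n(s)=l$. Choose such a sequence $\langle r^l\rangle_l$ in
$N[G_{\alpha_n}]$. By (ii) and elementarity there is a corresponding $S$ in
$N$. Take $m$ such that $S_m=S$ and $\varepsilon_m$ is the value that $r_n$
gives to $\dot y(n)$. By the choice of $S$ and elementarity there are
$l\in\pi^{-1}(m)$ and $r_{n+1}\le r^l$ in $N\cap\PP^n$ such that
$(r_{n+1},S(l))$ is $(n+1)$-good. Put $\rho_{n+1}=S(l)$. Then (b) holds for
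$n+1$ by the definition of a step of $D$.

Back in $V$, take $\PP_{\alpha_n}$-names for $r_{n+1}$ and $\rho_{n+1}$, and
apply (F4) to $q_n$ and $\dot r_{n+1}\rs\alpha_{n+1}$. This gives $q_{n+1}$
and (a).

Let $q=\bigcup_nq_n$ and suppose $q\in G_\delta$. For $k\ge n$ we have
$r_k\le r_n$ and $r_k\rs\alpha_k\in G_{\alpha_k}$, so $r_n\in G_\delta$ by
(F3). Hence $p\in G_\delta$, and $D(x)=y$ by (b). Any common extension of
$p$ and $q$ is as required.
\end{proof}

\begin{theorem}\label{limit}
Let $\delta$ be a limit of countable cofinality, let $\PP_\delta$ be a
countable support iteration of proper bounding posets, and let $x$ be a real
in $V_\delta\setminus\bigcup_{\alpha<\delta}V_\alpha$.
\begin{enumerate}
\item[(a)] If $V_\alpha$ has the antichain property for all $\alpha<\delta$,
then for every real $y\in V_\delta$ there is $f\in\cG$ with $f(x)=y$.
\item[(b)] If $V_\alpha$ has the Sacks property over $V$ for all
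$\alpha<\delta$, then for some $i$ the real $x$ lies in a closed
$i$-homogeneous set coded in $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
We keep the notation above. It suffices to force each conclusion below an
arbitrary $p$ as there.

(a) Let $\cR$ be the set of all readers in $V$. By lemmas~\ref{chain} and
\ref{borel} it is enough to verify (i) and (ii) of lemma~\ref{chain}. For
(i), the perfect tree $T_0(r)\in V$ includes an infinite antichain, which we
map onto $\omega$.

For (ii) work in $V_{\alpha_n}$ and let $\langle r^l\rangle_l$ be given. By
the antichain property of $V_{\alpha_{n+1}}$ we may replace each $r^l$ by an
$(n+1)$-refinement in $\PP^n$ for which there is an antichain $A^l\in V$
with
\[
r^l\rs\alpha_{n+1}\Vdash A^l\cap T_{n+1}(r^l)\text{ is infinite}.
\]
By (F3) there is a sequence $\vec A\in V$ of antichains in which every $A^l$
occurs. Apply lemma~\ref{merge} in $V_{\alpha_{n+1}}$, which is bounding
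over $V$. After a further $(n+1)$-refinement in $\PP^n$ there is $h_l\in V$
with
\[
r^l\rs\alpha_{n+1}\Vdash R(\vec A,h)\text{ is full on }T_{n+1}(r^l)
\text{ for all }h\ge h_l.
\]
The sequence $\langle h_l\rangle_l$ lies in $V_{\alpha_n}$, so there is a
sequence $\langle h'_l\rangle_l\in V$ with $h'_l\ge h_l$ for all $l$. Put
$S(l)=R(\vec A,h'_l)$. Then $S\in V$, and $(r^l,S(l))$ is $(n+1)$-good for
every $l$.

(b) We first strengthen $p$ and find $i$ such that
\begin{equation}\label{eqparity}
r\rs\alpha_n\Vdash T_n(r)\text{ has a splitting node of length}\equiv i
\qquad(n\in\omega,\ r\le p).
\end{equation}
If this fails for $i=0$, we can strengthen $p$ so that for some $k$ the
condition $p\rs\alpha_k$ forces all splitting nodes of $T_k(p)$ to have odd
length. Then \eqref{eqparity} holds with $i=1$. Indeed, extend the given
$G_{\alpha_n}$ to a generic filter containing $r$; the perfect tree
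$T_{\max(n,k)}(r)$ is then contained in both $T_n(r)$ and $T_k(p)$.

Applying \eqref{eqparity} to extensions of $r$, we see that $T_n(r)$ has a
splitting node of parity $i$ above each of its nodes. So it has a perfect
subtree whose set of branches is $i$-homogeneous. Let $\cR$ be the set of
readers in $V$ with $i$-homogeneous domain. By lemma~\ref{homreader},
$r\rs\alpha_n$ forces that some member of $\cR$ is full on $T_n(r)$. This
gives (i) of lemma~\ref{chain}.

For (ii), work in $V_{\alpha_n}$ and replace each $r^l$ by an
$(n+1)$-refinement in $\PP^n$ such that $(r^l,\sigma_l)$ is $(n+1)$-good for
some $\sigma_l\in\cR$. By (F3) there is $e\in{}^\omega\cR\cap V$ with every
$\sigma_l$ in its range. The set
\[
\{c\in{}^\omega\omega:\forall m\ \exists l\in\pi^{-1}(m)\ \ e(c(l))=\sigma_l\}
\]
is a dense $G_\delta$, so by (F1) it has an element $c\in V$. Take
$S=e\circ c$.

Lemma~\ref{chain} with $\dot y=\dot x$ now gives an $\cR$-decoder $D\in V$
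and an extension of $p$ forcing $D(\dot x)=\dot x$. The set of fixed points
of $D$ is $i$-homogeneous. For if $u$ and $u'$ are distinct fixed points,
there is a first step at which $D$ reads different nodes from them, and
these two nodes lie in the domain of the same reader. The closure of this
set is $i$-homogeneous as well, and it is coded in $V$.
\end{proof}

\begin{remark}
The hypothesis of theorem~\ref{limit}(a) cannot be weakened: if reals appear
at stage $\delta$ and the conclusion holds for all of them, then every
earlier model has the antichain property, by lemma~\ref{self}. By
corollary~\ref{coveranti} the hypothesis holds in every countable support
iteration of proper posets with the meager cover property. In such an
iteration a real that first appears at a limit stage is mapped by $\cG$ to
every real of that stage, whether or not the iterands are tame or linear.
\end{remark}

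\section{The cardinal $\tf$ and Cicho\'n's diagram}
Since theorem~\ref{main}(1) makes no assumption on category, it also applies
to iterations that make the old reals meager. We use the poset $\PT_{f,g}$
of \cite[Section 7.3]{BJ}, called $\mathbf Q_{f,g}$ in \cite{BJS}, and write
$\PT$ for it.

Its definition involves a finitely branching tree, with $L_n$ nodes on
level $n$, and positive integers $\gamma(n,j)$ with
$\gamma(n,j+1)>L_n\cdot\gamma(n,j)$. The further growth conditions on these
parameters will not concern us. The \emph{norm} of a node $t$ in a subtree
$q$ is the largest $j$ such that $t$ has at least $\gamma(|t|,j)$ immediate
successors in $q$, or $0$ if there is no such $j$. The conditions are the
subtrees in which the least norm on level $n$ tends to infinity with $n$.

We quote the following from \cite{BJ,BJS}. The poset $\PT$ is proper and
bounding, has continuous reading of names, and makes the old reals meager.
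After any countable support iteration of $\PT$ the set $V\cap C$ still has
outer measure one.

Let $q\in\PT$, and let $\varphi:[q]\to C$ be continuous and not constant on
$[r]$ for any $r\le q$. Suppose that $L_n\ge2$ and that all nodes of $q$ of
length at least $n$ have norm at least $4$. Let $t\in q$ have length $n$,
and let $j\le3$. A clopen set $U\subseteq C$ is \emph{$j$-large at $t$} if
there is a subtree $r$ of $q$, consisting of nodes comparable with $t$, such
that $\varphi$ maps $[r]$ into $U$ and each node of $r$ extending $t$ loses
at most $j$ in norm on passing from $q$ to $r$. We identify subsets of
${}^m2$ with the clopen sets they determine.

\begin{lemma}\label{big}
In this situation the following hold.
\begin{enumerate}
\item[(a)] If $j\le2$ and a union of at most $L_n$ clopen sets is $j$-large
at $t$, then one of them is $(j+1)$-large at $t$.
\item[(b)] For all sufficiently large $m$ there are $L_n$ pairwise disjoint
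lexicographic intervals of ${}^m2$ that are $2$-large at $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take a witness $r$. By compactness there is a level of $r$ above $t$ on
which each node can be coloured with one of the given sets, so that
$\varphi$ maps all branches through the node into that set. Working down to
$t$, give each node a most frequent colour of its immediate successors.
Starting from $t$, keep only successors with the colour of $t$. Each norm
drops by at most~$1$.

(b) For large $m$ no single element of ${}^m2$ is $2$-large. Otherwise a
subsequence of the witnesses would converge to a tree that obeys the same
bound on the loss of norm and on whose branches $\varphi$ is constant, and
this tree would be a condition.

For such $m$, repeatedly cut off from ${}^m2$ the shortest initial interval
that is $2$-large. This yields $k$ intervals and a remainder that is not
$2$-large. Each of the intervals is the union of two sets that are not
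$2$-large, so by (a) it is not $1$-large. Thus the $0$-large set $C$ is a
union of $k+1$ sets that are not $1$-large, and (a) gives $k\ge L_n$.
\end{proof}

\begin{theorem}\label{pt}
The poset $\PT$ is linear. Moreover, suppose that $W$ is bounding over $V$
and that $V\cap C$ has outer measure one in $W$. Then for every real
$x\notin W$ in a $\PT$-extension of $W$ and every real $z\in W$ there is
$f\in\cG$ with $f(x)=z$.
\end{theorem}
\begin{proof}
Work in $W$. Let $q$ force that $\dot x$ is new and is the image of the
generic branch under a continuous map $\varphi$. Choose $n_0<n_1<\cdots$
such that all nodes of $q$ of length at least $n_j$ have norm at least
$4j+4$, and such that $L_{n_j}2^{-L_{n_j}}\le2^{-j-2}$.

In both parts we build $q=q_0\ge q_1\ge\cdots$ as follows. For each
$t\in q_j$ of length $n_j$ we choose a set $U_t$ that is $3$-large at $t$
with respect to $q_j$, and we let $q_{j+1}$ be the union of witnesses for
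these sets. In $q_j$ the norms from level $n_j$ on are at least $4$, so
lemma~\ref{big} is available. In $r=\bigcap_jq_j$ the norms on the levels in
$[n_j,n_{j+1})$ are at least $j+1$, so $r$ is a condition.

For linearity we make the sets $U_t$ of each stage pairwise disjoint. There
are at most $L_{n_j}$ nodes $t$, and for a common $m$ each has $L_{n_j}$
disjoint $2$-large intervals in ${}^m2$. Assign an interval with least right
endpoint to its node. It meets at most one interval of every other node;
delete those and continue with the remaining nodes. The result is that
$\varphi$ is injective on $[r]$. So by density the generic branch, and with
it every real of the extension, lies in $W[x]$ for each new real $x$.

For the second part we choose $\psi_j:{}^{m_j}2\to2$ uniformly and
independently at random. We try to use $U_t=\psi_j^{-1}(z(j))$ for all $t$
at stage $j$, selecting witnesses by a fixed rule. Given
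$m_0,\dots,m_{j-1}$, only finitely many trees $q_j$ can arise. So there is a
threshold, depending only on $m_0,\dots,m_{j-1}$, above which $m_j$ is large
enough for lemma~\ref{big}(b) in all cases. Since $W$ is bounding, we can
take $\langle m_j\rangle_j$ in $V$ and above these thresholds.

If an interval $I$ is $2$-large at $t$ then $I\cap\psi_j^{-1}(0)$ or
$I\cap\psi_j^{-1}(1)$ is $3$-large at $t$. By symmetry
$I\cap\psi_j^{-1}(z(j))$ is $3$-large with probability at least $1/2$, and
for disjoint intervals these events are independent. So, given that stage
$j$ is reached, it fails with probability at most
$L_{n_j}2^{-L_{n_j}}\le2^{-j-2}$. The sequences $\langle\psi_j\rangle_j$ for
which no stage fails therefore form a closed set of measure at least $1/2$,
and one of them lies in $V$. For this sequence put
$f(u)(j)=\psi_j(u\rs m_j)$. Then $f\in\cG$, and $r$ forces $f(\dot x)=z$.
\end{proof}

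\begin{corollary}
Each of $\tf<\non(\cM)$ and $\tf<\non(\cN)$ is consistent with $ZFC$. Hence
the cardinals of Cicho\'n's diagram that are provably at most $\tf$ are
exactly $\mathfrak d$, $\cov(\cN)$ and those below them in the diagram.
\end{corollary}
\begin{proof}
Let $V\models CH$, so that $|\cG|=\aleph_1$. Iterate $\PT$ with countable
support for $\omega_2$ steps. By theorem~\ref{pt}, lemma~\ref{step} and
theorem~\ref{main}(1), $\cG$ is transitive at every stage. As usual
cardinals are preserved and every set of $\aleph_1$ reals appears at an
intermediate stage, so it is meager in the end. Thus
$\tf=\aleph_1<\non(\cM)$.

For $\non(\cN)$ use the poset of those subtrees of
$\bigcup_n\prod_{k<n}{}^{k+1}2$ in which every node has an extension that
keeps all its possible immediate successors. A step in a fusion preserves
finitely many such nodes, and may strengthen the finitely many cones above
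them arbitrarily and independently. As for Sacks forcing, this gives
properness, bounding and continuous reading of names, so the poset is tame.
Letting the cones decide incomparable initial segments of a new real shows
that it is linear. Letting them, one after another, extend a finite sequence
into a given name for a dense open set shows that the old reals stay
non-meager. So theorem~\ref{main}(2) applies. The generic branch agrees
infinitely often with each old element of $\prod_k{}^{k+1}2$, so the old
reals become null. After $\omega_2$ steps we have
$\tf=\aleph_1<\non(\cN)$.

Finally, $\mathfrak d\le\tf$ by \cite{GGK}, and $\cov(\cN)\le\tf$ because
graphs of continuous functions are null in $C^2$. Every cardinal of the
diagram that does not lie below one of these two lies above $\non(\cM)$ or
$\non(\cN)$.
\end{proof}

\begin{remark}\label{remopen}
We do not know whether theorem~\ref{main}(2) remains true without the
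assumption that the old reals stay non-meager. A positive answer would imply
that no atomless separable Maharam algebra is linear. Indeed, for a
continuous submeasure coded in $V$, a member of $\cG$ has only countably
many fibres of positive submeasure, all over points of $V$. So in a two-step
iteration of such an algebra no member of $\cG$ maps the second generic real
to the first.
\end{remark}

\end{document}
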